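# A short variational proof of the bound-state asymptotics in mildly curved layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Krejčiřík proved that the Dirichlet layer over the graph of $\varepsilon f$ has exactly one bound state for small $\varepsilon$, and they found its exponentially small binding energy. We give a short proof using integration by parts, Plancherel's theorem, the Cauchy–Schwarz inequality and the min–max principle. The proof needs two derivatives of $f$ instead of four and a logarithmic weight instead of a power weight. It gives the remainder $O(\varepsilon^3)$ in all cases.

## 1. The theorem

Fix $a>0$, and put $I=(-a,a)$ and $\Omega_0=\mathbb R^2\times I$. For a real function $f\in C^2(\mathbb R^2)$ let

$$
g=1+\varepsilon^2|\nabla f|^2,\qquad n=g^{-1/2}(-\varepsilon\nabla f,1),\qquad \Phi(x,u)=(x,\varepsilon f(x))+u\,n(x).
$$

Let $H_\varepsilon$ be the Dirichlet Laplacian on the layer $\Omega_\varepsilon=\Phi(\Omega_0)$.

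The Dirichlet eigenvalues of $-\partial_u^2$ on $I$ are $\kappa_j^2=(j\pi/2a)^2$, $j\ge1$. Let $\chi_j$ be real orthonormal eigenfunctions, with $\chi_1>0$. We write

$$
\lambda_j=\kappa_j^2-\kappa_1^2,\qquad b_j=\lambda_j\,(\chi_1,u\chi_j)_{L^2(I)},
$$

$$
m_0=\tfrac12\Delta f,\qquad k_0=\det\nabla^2f,\qquad h=\Big(\sum_{\alpha,\beta=1}^2(\partial_\alpha\partial_\beta f)^2\Big)^{1/2}.
$$

We use the unitary Fourier transform $\hat v(\omega)=\frac1{2\pi}\int e^{-i\omega\cdot x}v(x)\,dx$. For $t\ge0$ set

$$
\Lambda(t)=\sum_{j\ge2}b_j^2\int_{\mathbb R^2}\frac{|\widehat{m_0}(\omega)|^2}{|\omega|^2+\lambda_j+t}\,d\omega,\qquad \Lambda=\Lambda(0).
$$

**Theorem.** *Suppose that $f\in C^2(\mathbb R^2)$ is not affine and that*

$$
\nabla f\in L^\infty,\qquad h\in L^\infty,\qquad \int_{\mathbb R^2}h(x)^2\log(2+|x|)\,dx<\infty. \tag{H}
$$

*Then $0<\Lambda<\infty$. For all sufficiently small $\varepsilon>0$ we have $\inf\sigma_{\rm ess}(H_\varepsilon)=\kappa_1^2$, and the spectrum below $\kappa_1^2$ consists of exactly one eigenvalue $E(\varepsilon)$. This eigenvalue is simple, and*

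$$
E(\varepsilon)=\kappa_1^2-e^{2/w(\varepsilon)},\qquad w(\varepsilon)=-\frac{\Lambda}{2\pi}\,\varepsilon^2+O(\varepsilon^3).
$$

### Previous results

Exner and Krejčiřík [1, Theorem 2.1] obtained this expansion with remainder $O(\varepsilon^{2+\gamma})$, where $\gamma=\min\{1,\delta/2\}$. They assume that $f\in C^4$ is not affine and that, for some $\delta>0$:

- $\nabla f$ and $\nabla^4f$ are bounded, and $\nabla^2f$ and $\nabla^3f$ vanish at infinity;
- $\nabla^2f,\nabla^3f\in L^2((1+|x|^\delta)dx)$ and $\nabla^4f\in L^1((1+|x|^\delta)dx)$.

These assumptions imply (H), and $\gamma\le1$. The theorem above therefore contains theirs.

The statement in [1] does not specify the normalization of the Fourier transform, and our factor $1/2\pi$ is absorbed there in $|\widehat{m_0}|^2$. The coefficient derived in [1, §4.3] just before passing to Fourier variables is

$$
-\frac1{2\pi}\sum_{j\ge2}b_j^2\,\big(m_0,(-\Delta+\lambda_j)^{-1}m_0\big),
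$$

which is exactly $-\Lambda/2\pi$.

The original proof is the only one I know. It follows the method of Simon [2] and of Duclos and Exner [3]. It first transforms $H_\varepsilon$ into an operator whose potential contains four derivatives of $f$, and bounds that operator between two Schrödinger operators on the flat layer. It then develops a Birman–Schwinger theory for these. This takes eight lemmas, on Macdonald functions, Hilbert–Schmidt norms and dependence on the spectral parameter, followed by the solution of an implicit equation. Finally the result is expanded again in $\varepsilon$, and unwanted terms are cancelled using two sum rules.

Variational proofs of the *existence* of bound states in curved layers are known [4, 5], but they do not give this expansion. Related weak-coupling expansions, for layers of varying width and for Schrödinger operators on the plane, are proved in [6, 7] by the Birman–Schwinger method.

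### What is new

We show that, up to a small error, the quadratic form of $H_\varepsilon-\kappa_1^2$ is the flat form minus a product $2\varepsilon\,c(\phi)\,\ell(\phi)$ of two linear functionals (Lemma 3). The functional $c$ involves only the first transverse mode, and $\ell$ involves only the others. Cauchy–Schwarz therefore solves the model problem exactly, and $\Lambda$ appears as the squared norm of $\ell$. Existence, uniqueness, the bottom of the essential spectrum and the asymptotics all follow from this one comparison. The weaker hypotheses and the better remainder require no extra work.

Several ingredients are borrowed.

- The substitution $\psi=\chi_1\phi$ is Jacobi's ground-state substitution.
- Gaining energy by coupling the first transverse mode to the others is the idea behind the trial functions of Goldstone and Jaffe [8] and of [4]. The latter paper also works directly with the quadratic form in normal coordinates.
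- Frank, Morozov and Vugalter [9] obtained weak-coupling asymptotics variationally, for radial problems.
- Lemma 2 is a version of the familiar fact that the planar Laplacian satisfies a logarithmically weighted Hardy inequality after one linear constraint is imposed; compare [10].

No result from these papers is used below.

## 2. Proof

Throughout, $\varepsilon$ is small. The constants $C$ and those implied by $O(\cdot)$ depend only on $f$ and $a$. Since $H_\varepsilon$ commutes with complex conjugation, it suffices to use real test functions.

### 2.1. Geometry

Since $\nabla f$ and $h$ are bounded, $\Phi'=\mathrm{Id}+O(\varepsilon)$ uniformly. As $\Omega_0$ is convex, it follows that $|\Phi(y)-\Phi(y')|\ge(1-C\varepsilon)|y-y'|$. Thus $\Phi$ is a $C^1$ diffeomorphism onto $\Omega_\varepsilon$, and composition with it identifies $H^1_0(\Omega_\varepsilon)$ with $H^1_0(\Omega_0)$.

The metric $G=(\Phi')^T\Phi'$ equals $\mathrm{Id}+O(\varepsilon)$. Because $n$ is a unit normal, $G_{33}=1$ and $G_{13}=G_{23}=0$. The Jacobian is given by the usual formula for parallel surfaces, $J=\sqrt g\,(1-2Mu+Ku^2)$. Here the mean and Gauss curvatures of the graph are

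$$
M=\tfrac12\operatorname{div}\big(\varepsilon g^{-1/2}\nabla f\big)=\varepsilon m_0+O(\varepsilon^3h),\qquad K=\varepsilon^2g^{-2}k_0 .
$$

Since $|m_0|\le h\le C$ and $|k_0|\le h^2$, we have pointwise

$$
J=1+O(\varepsilon),\qquad J_u=-2\varepsilon m_0+O(\varepsilon^2h),\qquad \tfrac12J_{uu}=\varepsilon^2k_0+O(\varepsilon^4h^2). \tag{1}
$$

The second derivatives of $f$ lie in $L^2$. The distributional identity $\Delta\partial_\alpha\partial_\beta f=2\partial_\alpha\partial_\beta m_0$ gives

$$
\widehat{\partial_\alpha\partial_\beta f}=2\omega_\alpha\omega_\beta|\omega|^{-2}\,\widehat{m_0}\quad\text{a.e.}
$$

By Plancherel, $\int h^2=4\int m_0^2$. Since $2k_0=4m_0^2-h^2$ and $f$ is not affine, we conclude that

$$
\int_{\mathbb R^2}k_0\,dx=0,\qquad m_0\not\equiv0. \tag{2}
$$

### 2.2. The quadratic form

Let $\mathcal C$ be the space of real smooth functions on $\mathbb R^2\times[-a,a]$ with compact support. They need not vanish at $u=\pm a$. To $\phi\in\mathcal C$ associate the function $\psi$ on $\Omega_\varepsilon$ defined by $\psi\circ\Phi=\chi_1\phi$. These $\psi$ are dense in the real space $H^1_0(\Omega_\varepsilon)$, because $C_c^\infty(\Omega_0)\subset\chi_1\mathcal C\subset H^1_0(\Omega_0)$.

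Put $d\mu=\chi_1(u)^2\,dx\,du$, and let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. Define

$$
N[\phi]=\|\psi\|^2=\int J\phi^2\,d\mu,\qquad Q[\phi]=\|\nabla\psi\|^2-\kappa_1^2\|\psi\|^2 .
$$

The equation $\chi_1''=-\kappa_1^2\chi_1$ gives

$$
\big(\partial_u(\chi_1\phi)\big)^2-\kappa_1^2\chi_1^2\phi^2=\chi_1^2\phi_u^2+\tfrac12\,\partial_u\big((\chi_1^2)'\phi^2\big).
$$

Multiply by $J$ and integrate the last term by parts twice in $u$. There are no boundary terms, since $\chi_1^2$ and $(\chi_1^2)'$ vanish at $\pm a$. Adding the part of $\|\nabla\psi\|^2$ that contains the $x$-derivatives, we obtain the exact identity

$$
Q[\phi]=\int\Big(JG^{-1}\nabla\phi\cdot\nabla\phi+J_u\,\phi\,\phi_u+\tfrac12J_{uu}\,\phi^2\Big)\,d\mu . \tag{3}
$$

Here $\nabla\phi$ is the gradient in all three variables $(x,u)$.

Now expand $\chi_1\phi=\sum_{j\ge1}\phi_j(x)\chi_j(u)$. Identity (3) with $\varepsilon=0$ and Plancherel's theorem show that, for $t\ge0$,

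$$
D_t[\phi]:=\int\big(|\nabla\phi|^2+t\phi^2\big)\,d\mu=\sum_{j\ge1}\int\big(|\omega|^2+\lambda_j+t\big)\,|\hat\phi_j|^2\,d\omega . \tag{4}
$$

Note that $0=\lambda_1<\lambda_2<\cdots$.

### 2.3. Two linear functionals

Define real linear functionals on $\mathcal C$ by

$$
c(\phi)=\frac1{2\pi}\int_{|\omega|<1}\hat\phi_1\,d\omega,\qquad \ell(\phi)=\int m_0\,\phi_u\,d\mu .
$$

To express $\ell$ in modes, observe that $-2\chi_1'=(-\partial_u^2-\kappa_1^2)(u\chi_1)$ and that $u\chi_1$ vanishes at $\pm a$. Hence $(-2\chi_1',\chi_j)=b_j$ for every $j$. Since $b_1=0$, integration by parts in $u$ gives

$$
\ell(\phi)=\int m_0\,(-2\chi_1')\,\chi_1\phi\,dx\,du=\sum_{j\ge2}b_j\int\overline{\widehat{m_0}}\;\hat\phi_j\,d\omega . \tag{5}
$$

Moreover, $\sum_jb_j^2=\|2\chi_1'\|^2=4\kappa_1^2$. Together with (2) and the definition of $\Lambda(t)$, this yields

$$
0<\Lambda<\infty,\qquad \frac{\Lambda}{1+t/\lambda_2}\le\Lambda(t)\le\Lambda . \tag{6}
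$$

For $t>0$ put

$$
A(t)=\frac1{4\pi^2}\int_{|\omega|<1}\frac{d\omega}{|\omega|^2+t}=\frac1{4\pi}\log\frac{1+t}{t}.
$$

**Lemma 1.** *For $t>0$ we have $c(\phi)^2\le A(t)D_t[\phi]$ on $\mathcal C$, and*

$$
\sup_{0\ne\phi\in\mathcal C}\frac{2c(\phi)\,\ell(\phi)}{D_t[\phi]}=\sqrt{A(t)\Lambda(t)} .
$$

*Proof.* Write $D_t[\phi]=X^2+Y^2$ with $X,Y\ge0$, where $X^2$ is the term $j=1$ in (4). Cauchy–Schwarz and (5) give

$$
|c(\phi)|\le\sqrt{A(t)}\,X,\qquad |\ell(\phi)|\le\sqrt{\Lambda(t)}\,Y .
$$

Since $2XY\le X^2+Y^2$, both upper bounds follow. Equality holds throughout, with $X=Y=1$ and $c\,\ell>0$, for

$$
\hat\phi_1=\frac{\mathbf 1_{\{|\omega|<1\}}}{2\pi\sqrt{A(t)}\,(|\omega|^2+t)},\qquad
\hat\phi_j=\frac{b_j\,\widehat{m_0}}{\sqrt{\Lambda(t)}\,(|\omega|^2+\lambda_j+t)}\quad(j\ge2).
$$

These are the modes of a real function in $H_0^1(\Omega_0)$, which can be approximated in $H^1$ by elements of $\chi_1\mathcal C$. The quantities $D_t$, $c$ and $\ell$ are continuous under this approximation. ∎

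**Lemma 2.** *For $\phi\in\mathcal C$ we have $\|h\,(\phi-c(\phi))\|_\mu^2\le C\,D_0[\phi]$.*

*Proof.* Let

$$
v(x)=\frac1{2\pi}\int_{|\omega|<1}e^{i\omega\cdot x}\hat\phi_1(\omega)\,d\omega,
$$

so that $c(\phi)=v(0)$. By (4),

$$
\|\phi-v\|_\mu^2=\int_{|\omega|\ge1}|\hat\phi_1|^2\,d\omega+\sum_{j\ge2}\|\phi_j\|^2\le C\,D_0[\phi].
$$

Cauchy–Schwarz and the bound $|e^{i\omega\cdot x}-1|\le\min\{|\omega||x|,2\}$ give

$$
|v(x)-v(0)|^2\le\frac{D_0[\phi]}{4\pi^2}\int_{|\omega|<1}\min\Big\{|x|^2,\frac4{|\omega|^2}\Big\}\,d\omega\le C\log(2+|x|)\,D_0[\phi].
$$

For the last inequality, split the integral at $|\omega|=(2+|x|)^{-1}$. Now write $\phi-c(\phi)=(\phi-v)+(v-v(0))$. Use the boundedness of $h$ for the first part and the integral condition in (H) for the second. ∎

### 2.4. The comparison

**Lemma 3.** *For $\phi\in\mathcal C$,*

$$
Q[\phi]=D_0[\phi]-2\varepsilon\,c(\phi)\,\ell(\phi)+O\big(\varepsilon D_0[\phi]+\varepsilon^3c(\phi)^2\big).
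$$

*Proof.* Write $c=c(\phi)$, $\phi=c+\theta$ and $R=D_0[\phi]^{1/2}$. By (1), we have pointwise

$$
\begin{aligned}
J_u\,\phi&=-2\varepsilon c\,m_0+O\big(\varepsilon h|\theta|+\varepsilon^2|c|\,h\big),\\
\tfrac12J_{uu}\,\phi^2&=\varepsilon^2c^2k_0+O\big(\varepsilon^4c^2h^2+\varepsilon^2|c|\,h^2|\theta|+\varepsilon^2h^2\theta^2\big).
\end{aligned}
$$

We know that $\|\phi_u\|_\mu\le R$ and $\|h\|_\mu\le C$. Lemma 2 gives $\|h\theta\|_\mu\le CR$, and (2) gives $\int k_0\,d\mu=0$. By Cauchy–Schwarz, the three terms of (3) are therefore

$$
\begin{aligned}
\int JG^{-1}\nabla\phi\cdot\nabla\phi\,d\mu&=R^2+O(\varepsilon R^2),\\
\int J_u\,\phi\,\phi_u\,d\mu&=-2\varepsilon c\,\ell(\phi)+O\big(\varepsilon R^2+\varepsilon^2|c|R\big),\\
\int\tfrac12J_{uu}\,\phi^2\,d\mu&=O\big(\varepsilon^4c^2+\varepsilon^2|c|R+\varepsilon^2R^2\big).
\end{aligned}
$$

Add them and use $2\varepsilon^2|c|R\le\varepsilon R^2+\varepsilon^3c^2$. ∎

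### 2.5. Proof of the theorem

For small $\varepsilon$, Lemma 3 gives

$$
0\le Q[\phi]\le2D_0[\phi]\qquad\text{whenever }c(\phi)=0. \tag{7}
$$

**At most one eigenvalue.** Suppose that the spectral subspace of $H_\varepsilon$ for $(-\infty,\kappa_1^2)$ had dimension at least two. By density, $Q$ would be negative definite on a two-dimensional subspace of $\mathcal C$. That subspace contains some $\phi\ne0$ with $c(\phi)=0$, contradicting (7). So the spectrum below $\kappa_1^2$ is either empty or one simple eigenvalue. In particular, $\inf\sigma_{\rm ess}(H_\varepsilon)\ge\kappa_1^2$.

**The essential spectrum.** Let $V$ be any finite-dimensional space of odd functions in $C_c^\infty(\mathbb R^2)$. For $0\ne v\in V$ and $r>0$, put $\phi(x,u)=v(x/r)$. Then $\hat\phi_1$ is odd, so $c(\phi)=0$. By (7),

$$
\frac{Q[\phi]}{N[\phi]}\le\frac{C}{r^2}\,\frac{\|\nabla v\|^2}{\|v\|^2}.
$$

The right side tends to zero as $r\to\infty$, uniformly on $V\setminus\{0\}$. Since $\dim V$ is arbitrary, every min–max value of $H_\varepsilon$ is at most $\kappa_1^2$. Hence $\inf\sigma_{\rm ess}(H_\varepsilon)=\kappa_1^2$.

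**Existence and asymptotics.** For $s\in[\frac12,2]$ put

$$
t=t(s)=\exp\Big(-\frac{4\pi s^2}{\Lambda\varepsilon^2}\Big).
$$

All the following estimates are uniform in $s$. We have $t=O(\varepsilon)$, so (6) and the formula for $A$ give

$$
\Lambda(t)=\Lambda+O(\varepsilon),\qquad \varepsilon^2A(t)=\frac{s^2}{\Lambda}+O(\varepsilon).
$$

In particular, $\varepsilon^2c(\phi)^2\le C\,D_t[\phi]$ by Lemma 1. Since $N[\phi]=(1+O(\varepsilon))\|\phi\|_\mu^2$, Lemma 3 yields

$$
Q[\phi]+tN[\phi]=D_t[\phi]-2\varepsilon\,c(\phi)\,\ell(\phi)+O\big(\varepsilon D_t[\phi]\big).
$$

Divide by $D_t[\phi]$ and apply Lemma 1:

$$
\inf_{0\ne\phi\in\mathcal C}\frac{Q[\phi]+tN[\phi]}{D_t[\phi]}=1-\varepsilon\sqrt{A(t)\Lambda(t)}+O(\varepsilon)=1-s+O(\varepsilon). \tag{8}
$$

Fix a constant $B$ larger than the one implied in the last $O(\varepsilon)$, and take $\varepsilon\le1/(2B)$. The infimum in (8) is then negative for $s=1+B\varepsilon$ and positive for $s=1-B\varepsilon$. Since $Q+tN$ is the form of $H_\varepsilon-\kappa_1^2+t$, it follows that

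$$
0<t(1+B\varepsilon)<\kappa_1^2-\inf\sigma(H_\varepsilon)\le t(1-B\varepsilon).
$$

Thus there is spectrum below $\kappa_1^2$. By the first step it is a single simple eigenvalue $E(\varepsilon)$. Moreover, $\kappa_1^2-E(\varepsilon)=t(s)$ for some $s$ with $|s-1|\le B\varepsilon$. This says that $\kappa_1^2-E(\varepsilon)=e^{2/w(\varepsilon)}$ with

$$
w(\varepsilon)=-\frac{\Lambda\varepsilon^2}{2\pi s^2}=-\frac{\Lambda}{2\pi}\,\varepsilon^2+O(\varepsilon^3).
$$

The theorem is proved. ∎
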